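\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Unitarity bounds on the strange sea\\
\large ---sharp limits at small $x$ and the divergence of the mean charge---}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koretune's mean charge sum rule implies that the usual strange sea is too small at small $x$, provided that the pomeron is flavor symmetric. We replace this integrated statement by inequalities which hold at each small $x$ and each $Q^2$ and do not assume the symmetry. They are exact consequences of the leading-order dipole formula for an arbitrary gluon field of the target. The ratio of the strange to the non-strange sea has a best possible lower bound, which we give in closed form. Their difference is bounded by the dipole cross section times the difference of the squared quark masses. The ratio rises monotonically as the gluon spectrum hardens and tends to one when the target becomes black. The difference, however, is not integrable at $x=0$, so the mean charge diverges.
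\end{abstract}

\section{Introduction}

Sum rules for the quantum numbers carried by sea quarks were derived by Koretune from current algebra on the null plane.~\cite{kore9x} One of them fixes the mean charge of the light sea in the proton. From it he concluded that the usual choice $\kappa=1/2$ for the ratio of the strange to the non-strange sea is too small at small $x$, and he proposed soft pion emission as the source of the missing strangeness.~\cite{kore01} The argument constrains only an integral, and the size of the pion term depends on a poorly known phase space. It also assumes a flavor symmetric pomeron, a condition which he later noted to be violated phenomenologically.~\cite{kore09}

Since then, ATLAS has found an unsuppressed strange sea near $x=0.02$,~\cite{atlas} while a global analysis favors a moderate suppression.~\cite{faura} The color dipole formula~\cite{dipole,wilson} has been used to compute mass effects in the sea within particular models.~\cite{barone,gbw} In the linear regime the mass dependence is also known in Mellin space.~\cite{cch} The work closest to ours is that of Ewerz, von Manteuffel and Nachtmann, who bounded ratios of structure functions using only the positivity of the dipole cross section.~\cite{ewerz} That input gives no lower bound on $\kappa$ better than zero. We use in addition the positivity in momentum space which follows from the unitarity of the Wilson lines. This property is known, and Giraud and Peschanski used it to test dipole models.~\cite{giraud}

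In this paper we first derive a sum rule for the strangeness deficit at each $x$ and apply it to the mean charge. We then find the exact range of $\kappa$ and prove when it rises to one. To our knowledge these bounds and the monotonicity are new. The only dynamical input is Eqs.~(\ref{dip}) and (\ref{sig}) below, and no further approximation is made.

\section{Sum rules}

The sum rule of Ref.~\cite{kore01} is
\begin{equation}
\langle Q\rangle=\frac13\int_0^1dx\,\{2\lambda_u-\lambda_d-\lambda_s\}\sim0.2 .
\label{kore}
\end{equation}
As in that work, the sea distributions are defined through the structure function. At small $x$ the flavor $q$ contributes $2e_q^2x\lambda_q$ to $F_2$. We take $0<m_u=m_d\equiv m_l<m_s$ and write $\kappa=\lambda_s/\lambda_l$.

For a quark of mass $m$ we put
\[
a=m^2,\qquad w=z(1-z),\qquad y=wQ^2,\qquad t=a+y,\qquad \rho=r\sqrt t .
\]
All integrals over $z$ run from 0 to 1. At leading power in the energy, and with the lowest-order photon wave function,~\cite{dipole}
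\begin{equation}
x\lambda(a)=\frac{N_cQ^2}{16\pi^4}\int dz\int d^2r\,\gamma(r)\sigma(x,r)
\left\{(1-2w)\,tK_1^2(\rho)+(a+4wy)K_0^2(\rho)\right\}.
\label{dip}
\end{equation}
The standard formula has $\gamma=1$. Confinement is often modeled by effective masses or by a modification of large dipoles.~\cite{conf} We therefore leave the masses free and allow any flavor independent, non-increasing factor with $0\le\gamma\le1$ and $\gamma(0^+)=1$. Results which need $\gamma=1$ are marked as such.

The dipole cross section is given by the Wilson line $V$ in the target field,~\cite{wilson} $\sigma=2\int d^2b\,\langle1-{\rm Re}\tr V(\vec b+\vec r)V^\dagger(\vec b)/N_c\rangle$. The average has a positive, rotation invariant weight. The final states, with any number of pions, have been summed by completeness. Unitarity of $V$ and Parseval's theorem give
\begin{equation}
\sigma(x,r)=\frac1{N_c}\int d^2b\,\bigl\langle\|V(\vec b+\vec r)-V(\vec b)\|^2\bigr\rangle
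=\int d\mu(\vec k)\,(1-\cos\vec k\cdot\vec r).
\label{sig}
\end{equation}
Here $\|A\|^2=\tr A^\dagger A$, and $d\mu=(2/N_c)\langle\|\widetilde V\|^2\rangle\,d^2k/(2\pi)^2\ge0$, where $\widetilde V$ is the Fourier transform of $V-1$. We assume that $F_2$ and $\sigma_\infty\equiv\int d\mu=\sigma(x,\infty)$ are finite and non-zero. Otherwise the field is arbitrary.

We first show that all flavors are governed by one function of one variable. Define
\begin{equation}
\Phi(t)=\frac t\pi\int d^2r\,\gamma\sigma K_0^2(\rho),\qquad
\Psi(t)=\int_t^\infty\frac{dt'}{t'}\,\Phi(t').
\label{phi}
\end{equation}
Then
\begin{equation}
x\lambda(a)=\frac{N_cQ^2}{8\pi^3}\int dz\,\{(1-w)\Phi(t)+2w\Psi(t)\}.
\label{master}
\end{equation}
To see this, note that $\partial_t[t(K_1^2-K_0^2)]=-K_0^2$, so that $\pi^{-1}\int d^2r\,\gamma\sigma\,tK_1^2=\Phi+\Psi$. The $r$ integral in Eq.~(\ref{dip}), divided by $\pi$, is therefore
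\[
(1-2w)(\Phi+\Psi)+(a+4wy)\Phi/t .
\]
From this we subtract
\[
\frac d{dz}\bigl[w(1-2z)\Psi(t)\bigr]=(1-6w)\Psi-(1-4w)\,y\,\Phi/t ,
\]
whose integral over $z$ vanishes. The remainder is $2(1-w)\Phi+4w\Psi$, which proves Eq.~(\ref{master}).

Next, Eq.~(\ref{sig}) restricts $\Phi$ as follows:
\begin{equation}
0<\Phi\le\sigma_\infty,\qquad (t\Phi)'\ge0,\qquad -t\Phi'\le\tfrac14\sigma_\infty .
\label{prop}
\end{equation}
Let $\Phi_1$ denote $\Phi$ for $\gamma=1$. The function $K_0/2\pi$ is the two-dimensional propagator, so one Feynman parameter gives
\[
\frac t\pi\int d^2r\,K_0^2(\rho)\,e^{i\vec k\cdot\vec r}=\int_0^1d\alpha\,\frac t{t+\alpha(1-\alpha)k^2}.
\]
Let $\nu$ be the distribution of $\tau=\alpha(1-\alpha)k^2$ under $d\mu\,d\alpha$. Then
\begin{equation}
\Phi_1(t)=\int d\nu(\tau)\,\frac\tau{t+\tau},\qquad d\nu\ge0,\qquad\int d\nu=\sigma_\infty .
\label{spec}
\end{equation}
This proves Eq.~(\ref{prop}) for $\gamma=1$ and also shows that $\Phi_1'<0$.

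For general $\gamma$ we use $p(\rho)=\rho K_1/K_0$. It increases from 0 to $\infty$, since $p'=\rho(K_1^2-K_0^2)/K_0^2>0$. For $n=0,1$,
\begin{equation}
(t^n\Phi)'=\frac{t^n}\pi\int d^2r\,\gamma\sigma K_0^2\,\{n+1-p(\rho)\}.
\label{der}
\end{equation}
The last factor changes sign once, from positive to negative, at some $r=r_n$. Hence $\{\gamma(r)-\gamma(r_n)\}\{n+1-p\}\ge0$, and $(t^n\Phi)'\ge\gamma(r_n)(t^n\Phi_1)'$. For $n=1$ this gives $(t\Phi)'\ge0$, and for $n=0$ it gives $\Phi'\ge\Phi_1'$. Together with $\Phi\le\Phi_1$, these establish Eq.~(\ref{prop}).

Now the sum rule for the strangeness deficit at fixed $x$ is
\begin{equation}
x(\lambda_l-\lambda_s)=\frac{N_c}{4\pi^3}\int_{m_l^2}^{m_s^2}da
\left[\Phi(a)-\int dz\left\{\frac at\,\Phi(t)+\frac32\,y\,\Phi'(t)\right\}\right].
\label{local}
\end{equation}
It follows by differentiating Eq.~(\ref{master}), which gives
\[
-\partial_a(x\lambda)=\frac{N_c}{8\pi^3}\int dz\,\{-(1-w)Q^2\Phi'(t)+2y\Phi(t)/t\}.
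\]
We write $1-w=(1-2z)^2+3w$ and use $dt/dz=(1-2z)Q^2$. An integration by parts gives $-\int dz\,(1-2z)^2Q^2\Phi'=2\Phi(a)-2\int dz\,\Phi(t)$. Collecting the terms, we obtain Eq.~(\ref{local}).

This sum rule has three consequences. First, by Eq.~(\ref{prop}) the square bracket is at most $(1+\frac38)\sigma_\infty$. Thus, at every $Q^2$,
\begin{equation}
x(\lambda_l-\lambda_s)\le\frac{11N_c}{32\pi^3}\,\sigma_\infty\,(m_s^2-m_l^2).
\label{ceil}
\end{equation}
Second, for $\gamma=1$ the function $\Phi$ decreases. Thus, at every $Q^2>0$,
\begin{equation}
x(\lambda_l-\lambda_s)\ge\frac{N_c}{4\pi^3}\int_{m_l^2}^{m_s^2}da\,B(a)\Phi(a)>0,
\qquad B(a)=\int dz\,\frac y{a+y}.
\label{pos}
\end{equation}
Third, for any $\gamma$ and at fixed $\sigma(x,r)$, the deficit scales:
\begin{equation}
\lim_{Q^2\to\infty}x(\lambda_l-\lambda_s)=\frac{N_c}{4\pi^3}\int_{m_l^2}^{m_s^2}da\,\Phi(a)>0 .
\label{scal}
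\end{equation}
Indeed, Eq.~(\ref{der}) gives $t\Phi'=\pi^{-1}\int d^2\rho\,K_0^2(1-p)\,\gamma\sigma$, with $\gamma\sigma$ evaluated at $r=\rho/\sqrt t$. Since $\sigma$ is bounded and vanishes as $r\to0$, this is bounded and vanishes as $t\to\infty$. The $z$ integral in Eq.~(\ref{local}) therefore tends to zero by dominated convergence.

We can check the normalization with the weak field form $\sigma=\pi^2\alpha_sr^2\,xg/N_c$, where $g$ is the gluon distribution. Using $\int_0^\infty\rho^3K_0^2\,d\rho=1/3$, the right-hand side of Eq.~(\ref{scal}) becomes $(\alpha_s/6\pi)\,xg\ln(m_s^2/m_l^2)$. This is the Altarelli--Parisi result for slowly varying $xg$. More generally, in the linear regime Eq.~(\ref{scal}) plays the role of the known heavy flavor matching function.~\cite{cch} The form given here makes its sign and its upper limit evident for a field of any strength.

We now return to the mean charge. Let Eq.~(\ref{dip}) hold below $x_0$. In the scaling limit the region $x_1<x<x_0$ contributes
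\begin{equation}
\frac13\int_{x_1}^{x_0}dx\,\{2\lambda_u-\lambda_d-\lambda_s\}
=\frac{N_c}{12\pi^4}\int_{m_l^2}^{m_s^2}da\,a\int d^2r\,\gamma(r)K_0^2(r\sqrt a)
\int_{x_1}^{x_0}\frac{dx}x\,\sigma(x,r).
\label{charge}
\end{equation}
Every factor is non-negative. The limit $x_1\to0$ can thus be finite only if $\int_0^{x_0}\sigma\,dx/x$ is finite for almost every $r$ with $\gamma(r)>0$. \emph{If the dipole cross section does not decrease with energy, the mean charge diverges at least as fast as $\ln(1/x_1)$.} For $\gamma=1$, Eq.~(\ref{pos}) gives the same conclusion at every $Q^2>0$. Corrections to $x\lambda$ which vanish as a power of $x$ are integrable and cannot cancel the divergence.

For a pomeron pole, $\sigma=x^{1-\alpha_P(0)}\sigma_P(r)$, Eqs.~(\ref{pos}) and (\ref{scal}) show that the strange residue is strictly smaller than the non-strange one. The pole therefore does not cancel in Eq.~(\ref{kore}), and a finite value requires a flavor dependent subtraction. The same inequalities exclude the excess of strange quarks at small $x$ considered in Appendix B of Ref.~\cite{kore09}.

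\section{Gluon field contributions to the strange sea quark}

Although the integral diverges, the conclusion that strange quarks are abundant at small $x$ survives, and it holds point by point. For every target field, every allowed $\gamma$ and every $Q^2>0$,
\begin{equation}
\kappa(x,Q^2)\ge\kappa_0(Q^2)\equiv\frac{I(m_s^2)}{I(m_l^2)},
\label{floor}
\end{equation}
where
\begin{equation}
I(a)=Q^2\int dz\,\frac{1+w}t
=1+\frac2\beta\left(1-\frac a{Q^2}\right)\ln\frac{\beta+1}{\beta-1},
\qquad\beta=\sqrt{1+\frac{4a}{Q^2}} .
\end{equation}
For $\gamma=1$ we also have $\kappa<1$ by Eq.~(\ref{pos}). Neither limit can be improved.

The proof uses Chebyshev's inequality: two monotonic functions of one variable have a non-negative covariance if they vary in the same direction, and a non-positive one otherwise. By Eq.~(\ref{prop}), $G(t)=t\Phi(t)$ is non-decreasing. Hence
\[
\widetilde G(t)\equiv t\Psi(t)=\int_1^\infty\frac{dv}{v^2}\,G(tv)
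\]
is also non-decreasing, and $\widetilde G\ge G$. Equation (\ref{master}) can be written as
\[
\frac{x\lambda(a)}{I(a)}=\frac{N_c}{8\pi^3}\langle h\rangle,\qquad
h=\frac{1-w}{1+w}\,G(t)+\frac{2w}{1+w}\,\widetilde G(t),
\]
where the average is over $z$ with the normalized weight proportional to $(1+w)/t$. The function $h$ is non-decreasing in $a$. It is also non-decreasing in $w$, because raising $w$ raises $t$ and moves weight from $G$ to $\widetilde G$. Since $1/t$ decreases with $w$,
\[
\partial_a\langle h\rangle=\langle\partial_ah\rangle-\Cov(1/t,h)\ge0 .
\]
Thus $\lambda(a)/I(a)$ is non-decreasing, which proves Eq.~(\ref{floor}).

To see that $\kappa_0$ is best possible, take $\gamma=1$ and a smooth $V$ equal to 1 outside a disk, and replace $V(\vec b)$ by $V(\Lambda\vec b)$. Equation (\ref{spec}) becomes $\Phi=\int d\nu\,\tau/(t+\Lambda^2\tau)$. As $\Lambda\to0$, both $G$ and $\widetilde G$ tend to the finite constant $\int\tau\,d\nu$, so $\kappa\to\kappa_0$. We show below that $\kappa\to1$ as $\Lambda\to\infty$. The condition $\sigma\ge0$ alone would give no such bound: for a cross section concentrated at large $r$, $\kappa$ is exponentially small in $(m_s-m_l)r$.

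At $Q^2=4$ GeV$^2$, the scale used in Ref.~\cite{kore01}, the closed formula gives the following values.
\begin{center}
\begin{tabular}{c|ccc}
$(m_l,m_s)$ in MeV&$I(m_l^2)$&$I(m_s^2)$&$\kappa_0$\\ \hline
$(300,500)$&8.19&5.84&0.71\\
$(140,230)$&11.50&9.37&0.81\\
$(3.5,95)$&26.4&13.1&0.50
\end{tabular}
\end{center}
For the effective masses in the first two rows, no gluon field of any nucleon or nucleus can produce $\kappa=1/2$. For the current masses in the last row, Eq.~(\ref{ceil}) is the stronger constraint. As an illustration we take $\sigma_\infty=30$ mb, slightly above the values fitted in Ref.~\cite{gbw}. Then $x(\lambda_l-\lambda_s)<0.024$, so that $\kappa>0.9$ wherever $x\lambda_l\ge0.24$.

We next explain why $\kappa$ grows as $x$ decreases. From here on $\gamma=1$. We call the gluon spectrum at $x'$ harder than that at $x$ if $d\nu_{x'}/d\nu_x$ is a non-decreasing function of $\tau$. The result is that, at every $Q^2>0$,
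\begin{equation}
\nu_{x'}\ \mbox{harder than}\ \nu_x\quad\Longrightarrow\quad\kappa(x',Q^2)\ge\kappa(x,Q^2).
\label{mono}
\end{equation}
In the proof we use units with $Q^2=1$. Equations (\ref{master}) and (\ref{spec}) give
\begin{equation}
x\lambda(a)=\frac{N_c}{8\pi^3}\int d\nu_x(\tau)\,f(a,\tau),\qquad
f=\int dz\left\{\frac{(1-w)\tau}{t+\tau}+2w\ln\Bigl(1+\frac\tau t\Bigr)\right\}.
\label{kernel}
\end{equation}
Thus $\kappa$ is the average of $R(\tau)=f(m_s^2,\tau)/f(m_l^2,\tau)$ with the weight $f(m_l^2,\tau)\,d\nu_x$. By Chebyshev's inequality, Eq.~(\ref{mono}) follows if $R$ increases. This reduction is the standard one for totally positive kernels.~\cite{karlin} Since $\ln R=-\int_{m_l^2}^{m_s^2}H\,da$ with $H=-\partial_a\ln f$, it suffices to show that $H$ decreases with $\tau$.

Put
\[
\zeta=a+\tau,\qquad X=\frac1{\zeta+w},\qquad
\varphi=\frac w{(1-w)(a+w)},\qquad C(\zeta)=\int dz\,(1-w)X,
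\]
and now let $\langle\cdots\rangle$ be the average over $z$ with the weight $(1-w)X/C$. Equation (\ref{kernel}) gives $f=\tau C(1+2M)$ and $-\partial_af=\tau CN$. Hence $H=N/(1+2M)$, where
\[
N=\langle X+2\varphi\rangle,\qquad
M=\frac{B(\zeta)}{C(\zeta)}\int_0^1d\theta\,\frac{B(a+\theta\tau)}{B(\zeta)} .
\]
We show that (1) $N$ decreases with $\tau$ and (2) $M$ does not.

(1) Differentiation gives
\[
\partial_\tau N=-\langle X^2\rangle-\Cov(X,X)-2\Cov(X,\varphi).
\]
Let $X_0=1/(\zeta+\frac14)$. Since $0\le w\le\frac14$, we have $0\le\varphi\le\frac43$ and $0\le X-X_0=(\frac14-w)XX_0\le\frac14X^2$. Therefore
\[
-\Cov(X,\varphi)\le\langle X-X_0\rangle\langle\varphi\rangle\le\tfrac13\langle X^2\rangle ,
\]
and $\partial_\tau N\le-\frac13\langle X^2\rangle<0$.

(2) The first factor of $M$ is $B/C=\langle w/(1-w)\rangle$. Its derivative is $-\Cov(X,w/(1-w))\ge0$. For the second factor we need the fact that $\varepsilon(a)=-aB'(a)/B(a)$, which lies between 0 and 1, is increasing. Integrating the identity
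\[
\frac d{dz}\,\frac{w(1-2z)}{a+w}=-\frac{2w}{a+w}+\frac{a(1-4w)}{(a+w)^2}
\]
over $z$, we find $a(1+4a)B'=(1+2a)B-1$. Equivalently,
\[
1-\varepsilon=\frac{2+6a-1/B}{1+4a}.
\]
The numerator is positive because $\varepsilon<1$. It is non-increasing because the Schwarz inequality gives $B^2\le-B'\int dz\,w=-B'/6$, that is, $(1/B)'\ge6$. Hence $\varepsilon$ increases. Using $\theta/(a+\theta\tau)\le1/\zeta$, we obtain
\[
\partial_\tau\ln\frac{B(a+\theta\tau)}{B(\zeta)}
=\frac{\varepsilon(\zeta)}\zeta-\frac{\theta\,\varepsilon(a+\theta\tau)}{a+\theta\tau}\ge0 .
\]
This completes the proof of Eq.~(\ref{mono}).

As an example, take the cross section $\sigma=\sigma_\infty(1-e^{-r^2Q_s^2(x)/4})$ of Golec-Biernat and W\"usthoff.~\cite{gbw} Here $k^2$ is exponentially distributed with mean $Q_s^2$. The substitution $\alpha=1/(1+e^{-\chi})$ then gives
\[
\frac{d\nu}{d\tau}=\frac{2\sigma_\infty}{Q_s^2}\,e^{-\xi}K_0(\xi),\qquad\xi=\frac{2\tau}{Q_s^2}.
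\]
The logarithmic slope of this density is $-\xi-p(\xi)$, which increases with $Q_s$ at fixed $\tau$. The spectrum therefore hardens as $Q_s$ grows, and $\kappa$ rises monotonically for all masses and all $Q^2$.

We can now derive the restoration of flavor symmetry in the ratio. Suppose that a finite fraction of the target becomes black, in the sense that $\liminf_{x\to0}\sigma(x,r)/\sigma_\infty(x)\ge c$ for some $c>0$ and every $r>0$. Then $\kappa\to1$. Indeed, $tK_1^2\simeq1/r^2$ is not integrable at $r=0$, so Fatou's lemma applied to Eq.~(\ref{dip}) gives $x\lambda_l/\sigma_\infty\to\infty$. Meanwhile $x(\lambda_l-\lambda_s)/\sigma_\infty$ stays bounded by Eqs.~(\ref{ceil}) and (\ref{pos}). The same argument applies to the limit $\Lambda\to\infty$ above, so the bound $\kappa<1$ is also best possible.

The rate can be found if $\sigma/\sigma_\infty$ is a fixed function of $rQ_s(x)$ and $Q_s\to\infty$, which is the black disk limit of Gribov.~\cite{gribov} Dominated convergence in Eq.~(\ref{spec}) gives $\Phi/\sigma_\infty\to1$, $t\Phi'/\sigma_\infty\to0$ and $\Psi/\sigma_\infty\simeq\ln(Q_s^2/Q^2)$. Equations (\ref{master}) and (\ref{local}) then yield
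\begin{equation}
\lim_{Q_s\to\infty}(1-\kappa)\ln\frac{Q_s^2}{Q^2}=\frac6{Q^2}\int_{m_l^2}^{m_s^2}da\,B(a),
\end{equation}
whatever the shape of $\sigma$. For $Q^2\gg m_s^2$ the right-hand side is $6(m_s^2-m_l^2)/Q^2$.

Finally, the strange sea cannot become symmetric unless the heavy sea does. For any heavier flavor $c$,
\begin{equation}
\frac{\lambda_l}{\lambda_s}-1\ \ge\ \frac{m_s^2-m_l^2}{m_c^2-m_l^2}\left(\frac{\lambda_l}{\lambda_c}-1\right)>0 .
\label{heavy}
\end{equation}
To prove this, note that by Eq.~(\ref{kernel}) $\lambda(a)$ is a positive superposition of functions $1/(a+v)$ with $v\ge0$. It is therefore decreasing, and the Schwarz inequality gives $2\lambda'^2\le\lambda\lambda''$. Thus $1/\lambda$ is concave in $a$, which gives Eq.~(\ref{heavy}). In particular, $\kappa\to1$ implies $\lambda_c/\lambda_l\to1$. An abundant heavy sea, inferred in Ref.~\cite{kore01} from chiral $SU(N)\otimes SU(N)$ symmetry, here follows from the restoration for three flavors alone.

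\section{Conclusion}

The unitarity of the Wilson lines constrains the strange sea at each small $x$. For the standard dipole formula the ratio $\kappa$ lies between $\kappa_0$ and 1, and both limits are best possible. The ratio rises as the gluon spectrum hardens and tends to one for a black target. The lower bound (\ref{floor}) and the limit (\ref{ceil}) on the deficit survive any flavor independent, monotonic damping of large dipoles. The abundance of strange quarks inferred in Ref.~\cite{kore01} is thus obtained in a local form, without a flavor symmetric pomeron or a soft pion phase space. The symmetry is restored only in the ratio: the difference $x(\lambda_l-\lambda_s)$ stays positive and makes the mean charge diverge.

These results are exact within Eqs.~(\ref{dip}) and (\ref{sig}), but they are not theorems of full QCD. We have not controlled higher orders in the photon wave function, flavor dependent confinement effects beyond the masses, or the shift of the effective $x$ with the mass of the pair, which matters most for heavy flavors. The region above $x\sim0.01$, where quark exchange is important, is outside the formula. A measured $F_2^{s}/e_s^2$ below $\kappa_0F_2^{l}/e_l^2$ at small $x$ would therefore exclude the dipole description with the given masses, for every gluon field.

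\end{document}
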